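\documentclass{llncs}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[english]{babel}
\newtheorem{thm}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\newcommand{\Proof}{\noindent {\it Proof\/}:\ }
\newcommand{\QED}{\hspace*{\fill}$\Box$}
\newcommand{\T}{{\cal T}}
\newcommand{\U}{{\cal U}}
\newcommand{\V}{{\cal V}}
\newcommand{\K}{{\cal K}}
\newcommand{\HH}{{\sf H}}
\newcommand{\KH}{{\sf KH}}
\newcommand{\est}{{\sf est}}
\newcommand{\Def}{{\sf Def}}
\newcommand{\Act}{{\sf Act}}
\newcommand{\Emb}{{\sf (Emb_w)}}

\begin{document}
\title{On the base theories over which local theory extensions combine}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Sofronie-Stokkermans proved that the union of two local extensions of a base
theory is local if the base theory is $\forall\exists$, the extension clauses
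are flat and linear, and all their variables occur below extension functions.
We remove flatness and linearity, and replace the $\forall\exists$ hypothesis
by a condition which is necessary and sufficient. For finite sets of clauses
the condition is the following: if the base theory, together with finitely many
ground facts, has two contradictory extensions with the same universal
consequences as itself, then it is consistent with its one-point extension
axioms. We also give exact criteria for infinite sets of clauses and for
$\Psi$-local extensions. They cover, for instance, discrete orders and atomic
Boolean algebras. Finally, we show that without the hypothesis on variables,
locality is preserved by all unions exactly when the base theory is model
complete.
\end{abstract}

\section{Introduction}

A verification condition typically involves a background theory, such as an
order or a fragment of arithmetic, and several further functions, each with
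axioms of its own. Such a problem becomes much easier when:
\begin{itemize}
\item[(1)] only a predictable set of instances of the axioms is needed;
\item[(2)] property (1) can be established for each group of axioms separately.
\end{itemize}
The subject of this paper is the class of background theories for which (2)
holds.

\paragraph{Local extensions.}
Local theories were introduced by Givan and McAllester \cite{GM92}, and
Ganzinger \cite{G01} related them to the embeddability of partial algebras into
total ones. Locality relative to a base theory was developed in
\cite{GSW06,S05}. An extension $\T\subseteq\T\cup\K$ is local if a ground goal
can be decided using only those instances of $\K$ whose extension terms are
already present. The goal can then be handed to a prover for $\T$. In
$\Psi$-local extensions \cite{IJS08,IS10} the set of terms is first enlarged by
a closure operator $\Psi$.

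\paragraph{Combining local extensions.}
Two extensions of $\T$ share its signature, so the method of Nelson and Oppen
\cite{NO79} does not apply to their union. General results on non-disjoint
unions \cite{TR03,Gh04} need compatibility assumptions. For local extensions
$\K_1,\K_2$ with disjoint sets of new symbols, the main theorem of
Sofronie-Stokkermans \cite[Sect.~7.3]{S08} states that $\K_1\cup\K_2$ is local
provided that:
\begin{quote}
\begin{itemize}
\item[(A1)] $\T$ is a $\forall\exists$ theory;
\item[(A2)] $\K_1$ and $\K_2$ are flat and linear;
\item[(A3)] each variable of each clause occurs below an extension function.
\end{itemize}
\end{quote}
The same paper dispenses with (A1) when the partial models of one component can
be completed without adding elements. Ihlemann and Sofronie-Stokkermans
\cite{IS10,I10} extended these results to $\Psi$-locality and to components
whose partial models embed elementarily into total ones. This covers model
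complete base theories. To our knowledge, these are the strongest general
criteria available, and they are sufficient conditions only. For unions over
disjoint signatures, the sharpness of combination theorems has been studied
recently, cf.\ \cite{TPZ26}.

\medskip\noindent
In this paper we determine what each of the three hypotheses is needed for.
\begin{itemize}
\item (A2) can be omitted. (A1) cannot, but it can be replaced by a weaker
condition which is necessary and sufficient. For finite sets of clauses, this
is an explicit condition on an arbitrary first-order theory $\T$
(Theorem~\ref{thm:finite}).
\item For arbitrary sets of clauses the exact condition is stronger
(Theorem~\ref{thm:general}). Suppose that $\T$ has a model companion $\T^*$ with
quantifier elimination. Then the condition says that each model of $\T^*$ either
satisfies $\T$ or has a diagram which completes $\T$
(Corollary~\ref{cor:companion}).
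\item (A3) can be omitted if and only if $\T$ is model complete
(Theorem~\ref{thm:unshielded}).
\item For finite $\Psi$-local extensions of a countable theory, the exact
condition involves the Kaiser hull of $\T$ (Theorem~\ref{thm:psi}).
\end{itemize}
The sufficiency proofs combine the chain construction of \cite{S08} with Craig
interpolation, a standard tool for non-disjoint unions. The necessity proofs
rest on a construction which, under suitable assumptions, forces a prescribed
first-order sentence by a local extension (Lemma~\ref{lem:guard}).

\medskip\noindent
{\em Structure of the paper:} Section~\ref{sec:prelim} fixes terminology. In
Section~\ref{sec:embed} local extensions are brought into a normal form.
Section~\ref{sec:comb} contains the main theorems and examples. Extensions which
violate (A3) and $\Psi$-local extensions are treated in Section~\ref{sec:more}.
Section~\ref{sec:hier} draws consequences for hierarchical reasoning, and
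Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Theories and existentially closed models}

Throughout, $\T$ is a first-order theory in a one-sorted signature $\Pi_0$ with
equality $\approx$. We write $\V_\forall$ for the set of universal consequences
of a theory $\V$, and put $\U=\T_\forall$. We use an unlimited supply of new
constants, called {\em parameters}. A {\em base formula} is a $\Pi_0$-formula
which may contain parameters. The letter $D$ always denotes a set of ground base
clauses. We put
$$\T_D=\T\cup D,\qquad \U_D=\U\cup D,$$
and regard these as theories in $\Pi_0$ and the parameters of $D$. Then $\U_D$
axiomatizes $(\T_D)_\forall$. If $D$ is the diagram of a structure $A$, we write
$\T_A$ and $\U_A$.

A model $A$ of $\U$ is {\em existentially closed} (e.c.) if every existential
sentence with parameters from $A$ which holds in some model of $\U$ containing
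$A$ holds in $A$. A {\em model companion} of $\T$ is a model complete theory
with the same universal consequences as $\T$. We use the following classical
facts \cite{CK90,H93}.
\begin{itemize}
\item Every model of $\U$ embeds into a model of $\T$, and also into an e.c.\
model. If $\T$ has a model companion, then the models of the companion are
exactly the e.c.\ models.
\item (Craig, Robinson) If $\V_1\cup\V_2$ is inconsistent, there is a sentence
$\varphi$ in the common signature with $\V_1\models\varphi$ and
$\V_2\models\neg\varphi$.
\item (Robinson's test) If $\T$ is not model complete, there are models
$M\subseteq N$ of $\T$ and an existential sentence with parameters from $M$
which holds in $N$ but not in $M$.
\end{itemize}

\begin{defi}
The {\em Kaiser hull} $\KH(\T)$ {\rm\cite{K69}} is the set of all
$\Pi_0$-sentences $\forall\bar x\exists\bar y\,\beta$, with $\beta$
quantifier-free, which hold in all e.c.\ models. The set $\HH(\T)$ of
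{\em one-point extension axioms} consists of those in which $\bar y$ is a single
variable.
\end{defi}
Thus $\forall\bar x\exists y\,\beta$ belongs to $\HH(\T)$ if and only if, for
every tuple $\bar a$ in a model of $\U$, the formula $\beta(\bar a,y)$ has a
solution in some larger model of $\U$. Up to vacuous quantifiers,
$\U\subseteq\HH(\T)$.

\begin{defi}
A consistent theory $\V$ {\em splits} if there is a sentence $\varphi$ in its
signature such that every model of $\V$ embeds both into a model of
$\V\cup\{\varphi\}$ and into a model of $\V\cup\{\neg\varphi\}$.
\end{defi}
Equivalently, $\V\cup\{\varphi\}$ and $\V\cup\{\neg\varphi\}$ have the same
universal consequences as $\V$. Complete theories and model complete theories do
not split.

\subsection{Local extensions}

Let $\Sigma$ be a set of new function symbols, possibly including constants, and
let $\K$ be a set of clauses over $\Pi_0\cup\Sigma$. An {\em extension term} is
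a term with root in $\Sigma$. By $\est(X)$ we denote the set of ground extension
terms which occur in $X$, subterms included. A set $E$ of ground extension terms
is {\em admissible} for $\K$ if $\est(\K)\cup\est(E)\subseteq E$.

The set $\K[E]$ consists of all clauses obtained from $\K$ by substituting
ground terms for the variables which occur below extension symbols, in such a
way that all extension terms of the result lie in $E$. The other variables
remain universally quantified. For a set $G$ of ground clauses, which may
contain parameters, we put $\K[G]=\K[\est(\K\cup G)]$.

\begin{defi}
$\K$ is {\em local} over $\T$ if, for every finite set $G$ of ground clauses,
satisfiability of $\T\cup\K[G]\cup G$ implies satisfiability of
$\T\cup\K\cup G$.
\end{defi}
This is condition ${\sf (Loc^f)}$ of \cite{S08}, in the form used in
\cite{S19}. The partial models of \cite{S08} can be made total in an arbitrary
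way, because all extension terms in $\K[G]\cup G$ are ground.

We call $\K$ {\em shielded} if it satisfies (A3); then $\K[E]$ is ground. It is
{\em flat} if extension symbols are applied to variables only. It is
{\em linear} if, within a clause, no variable occurs twice in one extension term
or in two different extension terms.

\begin{defi}
$\T$ has the {\em combination property} if $\K_1\cup\K_2$ is local over $\T$
whenever $\K_1,\K_2$ are shielded, local over $\T$, and have disjoint sets
$\Sigma_1,\Sigma_2$ of extension symbols. It has the {\em finite combination
property} if this holds whenever $\K_1,\K_2$ are, in addition, finite.
\end{defi}

\subsection{Partial structures}

A clause is {\em normal} if it has the form
$$C(\bar x_1,f_1(\bar x_1),\dots,\bar x_m,f_m(\bar x_m)),\qquad m\geq1,$$
where $C$ is a base clause, the $f_j$ are extension symbols of positive arity,
each $f_j(\bar x_j)$ actually occurs, and the variables in
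$\bar x_1,\dots,\bar x_m$ are pairwise distinct. Normal clauses are flat, linear
and shielded.

A {\em partial structure} $P$ consists of a total structure for the base
signature, called its {\em base}, and partial functions for the extension
symbols. We call the defined values $f(\bar a)=b$ its {\em entries}. It is a
{\em weak partial model} of a set $\K$ of normal clauses if, for each clause of
$\K$ written as above and all entries $f_j(\bar a_j)=b_j$, the base satisfies
$C(\bar a_1,b_1,\dots,\bar a_m,b_m)$. This property is preserved if we enlarge
the base and keep the entries. A {\em weak embedding} is an embedding of bases
which preserves entries. We say that $\K$ satisfies $\Emb$ over a theory $\V$
if:
\begin{quote}
$\Emb$\quad Every weak partial model of $\K$ whose base is a model of
$\V_\forall$ weakly embeds into a total model of $\V\cup\K$.
\end{quote}

It is convenient to write normal clauses more freely. Let $B$ be a
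quantifier-free formula which contains extension terms, all of positive arity
and with variables as arguments, such that each variable of $B$ is such an
argument. We rename the argument occurrences apart, add equations between copies
of a variable as premises, pass to clause form, and add to each clause the
literals $t\not\approx t$ for all extension terms $t$ of the formula. The result
is a finite set of normal clauses. Its weak partial models are the partial
structures in which $B$ is true under every assignment that makes all its
extension terms defined. We identify $B$ with this set.

\section{Locality and embeddability}
\label{sec:embed}

\subsection{A normal form for local extensions}

The first lemma is a version of the diagram argument of \cite[Sect.~4.1]{S08}
which does not need flatness.

\begin{lem}
\label{lem:diagram}
Let $\K$ be local over $\T$, let $E$ be admissible for $\K$, and let $M$ be a
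total structure satisfying $\U\cup\K[E]$. Assume that $\K$ is shielded or that
$M\models\T$. Then there is a model $N$ of $\T\cup\K$ whose base extends the
base of $M$, with the same values for the parameters and for all terms in $E$.
\end{lem}
\Proof Name the elements of $M$ by further parameters. Let $G$ consist of the
diagram of the base of $M$ and the equations which give each $t\in E$ its value
in $M$. Then $\T\cup\K[E]\cup G$ is satisfiable. Indeed, if $M\models\T$, take
$M$. Otherwise embed the base of $M$ into a model of $\T$ and extend the
$\Sigma$-functions arbitrarily; the ground set $\K[E]$ remains true. For finite
$G'\subseteq G$ we have $\K[G']\subseteq\K[E]$, so $\T\cup\K\cup G'$ is
satisfiable by locality. The claim follows by compactness. \QED

\medskip\noindent
We use the hierarchical reduction of \cite{S05}. Suppose that the terms $t\in E$
have been given distinct parameters $c_t$ as {\em names}. Put
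$\Def(E)=\{t\approx c_t\mid t\in E\}$, and let $u^\flat$ be the result of
replacing in $u$ the maximal subterms from $E$ by their names. The
{\em congruence clause} of two terms $f(\bar s),f(\bar s')$ is
$\bar s\approx\bar s'\rightarrow f(\bar s)\approx f(\bar s')$. For shielded
$\K$, let $R(\K,E)$ be the set of ground base clauses $C^\flat$, where $C$
belongs to $\K[E]$ or is the congruence clause of two (possibly equal) terms in
$E$. A base structure satisfies $R(\K,E)$ if and only if it can be expanded to a
model of $\K[E]\cup\Def(E)$.

\begin{lem}
\label{lem:normal}
Let $\K$ be shielded and local over $\T$, let $E$ be admissible for $\K$, and
let $D\supseteq R(\K,E)$. There is a set $\K^\natural$ of normal clauses, over
the signature of $\T_D$ and the non-constant symbols in $\Sigma$, such that:
\begin{itemize}
\item[(1)] $\K^\natural$ satisfies $\Emb$ over $\T_D$;
\item[(2)] every model of $\T_D\cup\K^\natural$ can be expanded to a model of
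$\K\cup\Def(E)$;
\item[(3)] $\K^\natural$ is finite if $\K$ and $E$ are finite.
\end{itemize}
\end{lem}
\Proof Call a set $F$ of terms $f(\bar d)$, with $f\in\Sigma$ of positive arity,
{\em generic} if all its argument places are filled by pairwise distinct
parameters not occurring in $D$. For generic $F$, consider the clauses of
$\K[E\cup F]$ which contain a term of $F$, and the congruence clauses of a term
of $E$ and a term of $F$. In each of them, replace the maximal subterms from $E$
by their names and the parameters of $F$ by variables. Let $\K^\natural$ be the
set of all clauses so obtained, up to renaming of variables.

Since $\K$ is shielded, a parameter $d$ of $F$ which occurs in a clause of
$\K[E\cup F]$ occurs there inside an extension term. The only term of $E\cup F$
containing $d$ is a term of $F$. Hence the clauses of $\K^\natural$ are normal.
They follow from $\K\cup\Def(E)$, and (3) is clear.

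Let $P$ be a weak partial model of $\K^\natural$ with base $M\models\U_D$. We
claim that $P$ weakly embeds into a model $N$ of $\T_D\cup\K\cup\Def(E)$. For
each entry $f(\bar a)=b$ of $P$, take a term $f(\bar d)$ with new parameters
interpreted as $\bar a$. These terms form a generic set $F$. Interpret each
$f\in\Sigma$ by a total function on $M$ which agrees with $P$, and which maps
the value of $\bar s^\flat$ to the value of $c_t$ for each $t=f(\bar s)\in E$.
The congruence clauses in $D$ and $\K^\natural$ say that these requirements are
compatible. By induction on terms, $\Def(E)$ holds. So does $\K[E\cup F]$: the
clauses without terms of $F$ hold because $D\supseteq R(\K,E)$, and the others
because $P$ is a weak partial model of $\K^\natural$. Lemma~\ref{lem:diagram},
applied to $E\cup F$, now gives $N$.

This proves (1). If $P$ is total, then $M$ is closed in $N$ under all symbols of
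$\K\cup\Def(E)$, because the extension constants in $E$ have the values of their
names. As $\K\cup\Def(E)$ is universal, it holds in $M$. This proves (2). \QED

\medskip\noindent
For two extensions we first separate the extension symbols.

\begin{lem}
\label{lem:separate}
Let $\K_1,\K_2$ have disjoint sets $\Sigma_1,\Sigma_2$ of extension symbols, let
$G$ be a finite set of ground clauses, and let
$M\models\T\cup(\K_1\cup\K_2)[G]\cup G$. There are sets $E_i$ admissible for
$\K_i$, names for their terms, and a finite set $G_0$ of ground base clauses
such that:
\begin{itemize}
\item[(1)] with the names suitably interpreted, $M$ satisfies
$\K_i[E_i]\cup\Def(E_i)\cup G_0$ for $i=1,2$;
\item[(2)] $\Def(E_1)\cup\Def(E_2)\cup G_0\models G$.
\end{itemize}
The sets $E_i$ are finite if $\K_1,\K_2$ are finite.
\end{lem}
\Proof Let $E=\est(\K_1\cup\K_2\cup G)$. For $t\in E$ take a new parameter
$c_t$, interpreted as the value of $t$, and put $G_0=G^\flat$. If the root of
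$t$ is in $\Sigma_i$, let $t^\circ$ result from $t$ by replacing each maximal
subterm $s$ with root in $\Sigma_{3-i}$ by $c_s$. Let $E_i$ be the set of these
terms $t^\circ$, and name $t^\circ$ by $c_t$. Substituting $s$ back for $c_s$
turns the clauses of $\K_i[E_i]$ into clauses of $(\K_1\cup\K_2)[G]$, which
gives (1). By induction, $\Def(E_1)\cup\Def(E_2)$ entails $t\approx c_t$ for all
$t\in E$, which gives (2). \QED

\subsection{Extensions of the universal theory}

The next lemma is the chain construction of \cite[Sect.~7.3]{S08}.

\begin{lem}
\label{lem:chain}
If two sets of normal clauses with disjoint extension symbols satisfy $\Emb$
over $\U_D$, then so does their union.
\end{lem}
\Proof Start with a weak partial model of the union. Alternately make the
functions of the first and of the second set total in a larger model of $\U_D$,
keeping the entries of the other set. Each structure in this chain is a weak
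partial model of both sets. The union of the chain is total and satisfies
$\U_D$ and both sets. \QED

\medskip\noindent
We now show that $\HH(\T)$ describes what such extensions can force in the base.

\begin{lem}
\label{lem:hull}
\begin{itemize}
\item[(1)] If $\T_D\cup\HH(\T)$ is inconsistent, then $\T_D\cup\K$ is
inconsistent for some finite set $\K$ of normal clauses satisfying $\Emb$ over
$\U_D$.
\item[(2)] Let $\K$ be a set of normal clauses satisfying $\Emb$ over $\U_D$.
Assume that $D$ and $\K$ are finite, or that $\T$ has a model companion. Then
every model of $\U_D\cup\HH(\T)$ has an elementary extension which can be
expanded to a model of $\K$.
\end{itemize}
\end{lem}
\Proof (1) Finitely many sentences $\forall\bar x\exists y\,\beta_j$ of
$\HH(\T)$ are inconsistent with $\T_D$. We may assume that $\bar x$ is nonempty
and that $y$ occurs in $\beta_j$. Let $\K$ consist of the formulae
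$\beta_j(\bar x,f_j(\bar x))$ with distinct new symbols $f_j$. To complete a
weak partial model, embed its base into an e.c.\ model and choose witnesses as
the missing values.

\smallskip\noindent
(2) Let $P$ be a weak partial model of $\K$ with base
$N\models\U_D\cup\HH(\T)$, and let $f(\bar a)$ be undefined. The conditions on
$y$ under which the entry $f(\bar a)=y$ may be added form a set $\pi(y)$ of
quantifier-free formulae with parameters from $N$. We show that each finite
conjunction $\beta$ of them has a solution in $N$.

The formula $\beta$ involves finitely many entries of $P$. Take distinct
variables $\bar v$ for the components of these entries and of $\bar a$, and
treat the parameters of $D$ as variables too. Let $\Gamma$ consist of $D$ and
the quantifier-free formulae which say that these entries describe partial
functions and form a weak partial model of $\K$. The original values satisfy
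$\Gamma$ in $N$.

By $\Emb$, every solution of $\Gamma$ in a model of $\U$ gives a partial
structure which weakly embeds into a total model of $\U_D\cup\K$. There the
value of $f$ at the tuple corresponding to $\bar a$ solves $\beta$. Hence
$\Gamma$ implies $\exists y\,\beta$ in all e.c.\ models. If $D$ and $\K$ are
finite, then $\Gamma$ is finite. If $\T$ has a model companion, the e.c.\ models
form an elementary class, and by compactness we can replace $\Gamma$ by a finite
subset. In both cases the universal closure of
$\exists y(\bigwedge\Gamma\rightarrow\beta)$ belongs to $\HH(\T)$, so $\beta$
has a solution in $N$.

Consequently $\pi$ is realized in an elementary extension of $N$, and there the
entry can be added. We start with no entries and repeat this step
transfinitely, taking unions at limit stages, until the functions are defined on
all tuples of $N$. Doing this $\omega$ times yields an elementary chain whose
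union is a total model of $\K$. \QED

\section{Combinations of shielded local extensions}
\label{sec:comb}

Some hypothesis on the base theory is necessary.

\begin{ex}
{\em Let $\T$ be the theory of linear orders which have a least or a greatest
element. It is an $\exists\forall$ theory. Let $\K_1=\{x<f(x)\}$ and
$\K_2=\{g(x)<x\}$. Every linear order embeds into one with a least but no
greatest element, and there every partial function satisfying $\K_1$ can be made
total. So $\K_1$ is local, and dually so is $\K_2$. But $\T\cup\K_1\cup\K_2$ is
inconsistent, whereas $(\K_1\cup\K_2)[\emptyset]=\emptyset$.}
\end{ex}
Two things happen in this example. The base theory splits, and a local extension
of its universal part contradicts it. We will see that these two phenomena
account for all failures.

\begin{defi}
An {\em obstruction} for $\T$ is a pair $(D,\K)$ such that $\T_D$ splits, $\K$
is a set of normal clauses satisfying $\Emb$ over $\U_D$, and $\T_D\cup\K$ is
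inconsistent. It is {\em finite} if $D$ and $\K$ are finite.
\end{defi}

\subsection{Forcing a sentence by a local extension}

Skolemizing a sentence $\varphi$ usually destroys locality, because a partial
model may contain wrong values of the Skolem functions. We avoid this by
demanding less: wherever a family of would-be Skolem functions fails, it must
supply a value for a function of $\K$. As $\K$ contradicts the base theory, not
all the families can fail.

\begin{lem}
\label{lem:guard}
Let $\K$ be a set of normal clauses which satisfies $\Emb$ over $\U_D$ and is
inconsistent with $\T_D$. Let $\varphi$ be a sentence in the signature of $\T_D$
such that every model of $\T_D$ embeds into a model of $\T_D\cup\{\varphi\}$.
Then there is a set $\K_\varphi$ of normal clauses which satisfies $\Emb$ over
$\T_D$ and for which $\T_D\cup\K_\varphi\models\varphi$. It is finite if $\K$
is finite.
\end{lem}
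\Proof Write $\varphi$ as
$\forall z_1\exists w_1\cdots\forall z_k\exists w_k\,\psi(\bar z,\bar w)$ with
$k\geq1$ and $\psi$ quantifier-free. For each $n$-ary extension symbol $f$
occurring in $\K$, take new symbols $s_{f,l}$ of arity $n+l$, for
$1\leq l\leq k$, and $\hat f$ of arity $n+2k$. Put
$$\Act_f(\bar x,\bar z,\bar w)\;:=\;
\bigwedge_{l=1}^k s_{f,l}(\bar x,z_1,\dots,z_l)\approx w_l\;\wedge\;
\neg\psi(\bar z,\bar w).$$
The set $\K_\varphi$ contains, for each $f$, the formula
\begin{equation}
\label{eq:one}
\Act_f(\bar x,\bar z,\bar w)\wedge\Act_f(\bar x,\bar z',\bar w')\rightarrow
\hat f(\bar x,\bar z,\bar w)\approx\hat f(\bar x,\bar z',\bar w'),
\end{equation}
and, for each clause $C(\bar x_1,f_1(\bar x_1),\dots,\bar x_m,f_m(\bar x_m))$ of
$\K$, the formula
\begin{equation}
\label{eq:two}
\bigwedge_{j=1}^m\Act_{f_j}(\bar x_j,\bar z_j,\bar w_j)\rightarrow
C\big(\bar x_1,\hat f_1(\bar x_1,\bar z_1,\bar w_1),\dots,
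\bar x_m,\hat f_m(\bar x_m,\bar z_m,\bar w_m)\big).
\end{equation}
Here $\bar z_j,\bar w_j$ are disjoint tuples of new variables. Every variable is
an argument of some $\hat f$, so these formulae stand for sets of normal
clauses.

\smallskip\noindent
{\em We show that $\T_D\cup\K_\varphi\models\varphi$.} Suppose that $\varphi$ is
false in a model of $\T_D\cup\K_\varphi$. For each $f$ and $\bar a$, the
functions $s_{f,l}(\bar a,\cdot)$ are then not Skolem functions for $\varphi$.
So $\Act_f(\bar a,\bar z,\bar w)$ holds for some $\bar z,\bar w$. Put
$f(\bar a)=\hat f(\bar a,\bar z,\bar w)$. By (\ref{eq:one}) this does not depend
on the choice of $\bar z,\bar w$, and by (\ref{eq:two}) the functions so defined
satisfy $\K$. This contradicts the inconsistency of $\T_D\cup\K$.

\smallskip\noindent
{\em We show that $\K_\varphi$ satisfies $\Emb$ over $\T_D$.} Let $P$ be a weak
partial model of $\K_\varphi$ with base $M\models\U_D$. Define a partial
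structure $Q$ on $M$ by declaring $f(\bar a)=b$ if, for some $\bar z,\bar w$:
\begin{itemize}
\item all extension terms of $\Act_f(\bar a,\bar z,\bar w)$ are defined in $P$,
and this formula is true;
\item $\hat f(\bar a,\bar z,\bar w)=b$ is an entry of $P$.
\end{itemize}
By (\ref{eq:one}) and (\ref{eq:two}), $Q$ is well defined and is a weak partial
model of $\K$. So it weakly embeds into a total model $B$ of $\U_D\cup\K$. The
base of $B$ embeds into a model $N$ of $\T_D\cup\{\varphi\}$. We may assume that
$M\subseteq B\subseteq N$. Since $\T_D\cup\K$ is inconsistent, $B\neq N$. Fix an
element $*\in N\setminus B$.

Keep all entries of $P$, and define the remaining values on $N$ as follows.
\begin{itemize}
\item If $\bar a$ lies in $B$, every missing value of $s_{f,l}(\bar a,\cdot)$ is
$*$, and every missing value of $\hat f(\bar a,\cdot,\cdot)$ is $f_B(\bar a)$.
\item If $\bar a$ does not lie in $B$, then $P$ has no entries whose arguments
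begin with $\bar a$. Let the $s_{f,l}(\bar a,\cdot)$ be Skolem functions for
$\varphi$ in $N$, and let $\hat f(\bar a,\cdot,\cdot)$ be arbitrary.
\end{itemize}
We claim that in the resulting structure
\begin{equation}
\label{eq:three}
\Act_f(\bar a,\bar z,\bar w)\quad\text{implies that $\bar a$ lies in $B$ and }
\hat f(\bar a,\bar z,\bar w)=f_B(\bar a).
\end{equation}
The first assertion follows from the choice of the Skolem functions. The second
holds by definition if $\hat f(\bar a,\bar z,\bar w)$ is undefined in $P$. If it
is defined in $P$, then $\bar w$ lies in $M$, so no $w_l$ equals $*$. Hence all
equations $s_{f,l}(\bar a,z_1,\dots,z_l)=w_l$ are entries of $P$, and
$\hat f(\bar a,\bar z,\bar w)=f_Q(\bar a)=f_B(\bar a)$.

Now (\ref{eq:one}) follows directly from (\ref{eq:three}). Formula
(\ref{eq:two}) follows from (\ref{eq:three}), since $B\models\K$ and the base of
$B$ is a substructure of $N$. \QED

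\begin{thm}
\label{thm:obstruction}
$\T$ has the combination property if and only if it has no obstruction. It has
the finite combination property if and only if it has no finite obstruction.
Both properties remain the same if only flat and linear sets of clauses are
considered.
\end{thm}
\Proof {\em A failure of locality yields an obstruction.} Let $\K_1,\K_2$ be
shielded and local, with disjoint extension symbols. Suppose that
$\T\cup(\K_1\cup\K_2)[G]\cup G$ is satisfiable but $\T\cup\K_1\cup\K_2\cup G$ is
not. Take $E_1,E_2,G_0$ from Lemma~\ref{lem:separate}, and put
$$D=R(\K_1,E_1)\cup R(\K_2,E_2)\cup G_0.$$
Then $\T_D$ is consistent. Let $\K_1^\natural,\K_2^\natural$ be given by
Lemma~\ref{lem:normal} for this $D$, and put
$\K=\K_1^\natural\cup\K_2^\natural$. By Lemmas~\ref{lem:normal}(2)
and~\ref{lem:separate}(2), a model of $\T_D\cup\K$ could be expanded to a model
of $\T\cup\K_1\cup\K_2\cup G$. So $\T_D\cup\K$ is inconsistent.

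By interpolation there is a sentence $\varphi$ in the signature of $\T_D$ with
$\T_D\cup\K_1^\natural\models\varphi$ and
$\T_D\cup\K_2^\natural\models\neg\varphi$. A model of $\T_D$ without any entries
is a weak partial model of $\K_i^\natural$, so it embeds into a model of
$\T_D\cup\K_i^\natural$. Thus $\T_D$ splits. By Lemma~\ref{lem:chain}, $\K$
satisfies $\Emb$ over $\U_D$. Hence $(D,\K)$ is an obstruction, and it is finite
if $\K_1,\K_2$ are finite.

\smallskip\noindent
{\em An obstruction yields a failure of locality.} Let $(D,\K)$ be an
obstruction, and let $\varphi$ witness that $\T_D$ splits. Apply
Lemma~\ref{lem:guard} to $\varphi$ and to $\neg\varphi$, using disjoint sets of
new symbols. Let $\K_1$ be $D\cup\K_\varphi$ with each parameter $c$ replaced by
a new extension constant $c^1$. Let $\K_2$ be $D\cup\K_{\neg\varphi}$ with each
$c$ replaced by $c^2$. These sets are flat, linear and shielded, and they are
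finite if the obstruction is finite.

We check that $\K_1$ is local; the proof for $\K_2$ is the same. Let
$M\models\T\cup\K_1[G]\cup G$. Then $M$ satisfies $D$, with $c$ read as $c^1$.
Restrict the non-constant extension functions to the entries given by the terms
in $\est(\K_1\cup G)$. If entries $f_j(\bar a_j)=b_j$ come from terms
$f_j(\bar s_j)$, then substituting $\bar s_j$ for $\bar x_j$ in a normal clause
of $\K_1$ gives a clause of $\K_1[G]$. So we have a weak partial model of
$\K_\varphi$. By $\Emb$ it weakly embeds into a model of $\T\cup\K_1$, in which
the terms of $G$ keep their values. This model satisfies $G$.

Finally, let $G=\{c^1\approx c^2\mid c\text{ is a parameter of }\varphi\}$. Then
$\T\cup\K_1\cup\K_2\cup G$ entails both $\varphi$ and $\neg\varphi$, with $c$
read as $c^1$. On the other hand, all terms in $\est(\K_1\cup\K_2\cup G)$ are
constants, so $(\K_1\cup\K_2)[G]$ consists just of the two copies of $D$. It is
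therefore satisfiable together with $\T\cup G$. \QED

\subsection{Finite sets of clauses}

For finite sets of clauses we obtain a criterion which no longer mentions
extensions.

\begin{thm}
\label{thm:finite}
For every first-order theory $\T$ the following are equivalent:
\begin{itemize}
\item[(1)] $\T$ has the finite combination property.
\item[(2)] For every finite set $D$ of ground base clauses such that $\T\cup D$
splits, $\T\cup D\cup\HH(\T)$ is consistent.
\end{itemize}
\end{thm}
\Proof If (2) fails for $D$, then Lemma~\ref{lem:hull}(1) gives a finite
obstruction $(D,\K)$. Conversely, if $(D,\K)$ is a finite obstruction, then
$\T_D\cup\HH(\T)$ has no model, by Lemma~\ref{lem:hull}(2). Apply
Theorem~\ref{thm:obstruction}. \QED

\subsection{Arbitrary sets of clauses}

\begin{thm}
\label{thm:general}
For every first-order theory $\T$ the following are equivalent:
\begin{itemize}
\item[(1)] $\T$ has the combination property.
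\item[(2)] For every e.c.\ model $A$, the theory $\T_A$ is complete, or it is
consistent with every set of normal clauses which satisfies $\Emb$ over $\U_A$.
\end{itemize}
\end{thm}
\Proof Let $A$ be e.c., and let $\varphi$ be consistent with $\T_A$. We claim
that every model $B$ of $\T_A$ embeds into a model of $\T_A\cup\{\varphi\}$.
Otherwise, by compactness, $\T_A\cup\{\varphi\}\models\neg\theta$ for some
existential sentence $\theta$ with parameters from $A$ which holds in $B$. Then
$\theta$ holds in $A$, so $\T_A\models\theta$, a contradiction. Hence $\T_A$
splits whenever it is incomplete. A failure of (2) therefore gives an
obstruction.

Conversely, let $(D,\K)$ be an obstruction. Embed a model of $\T_D$ into an
e.c.\ model $A$, and replace the parameters of $D$ by the names of their values
in $A$. Then $\K$ satisfies $\Emb$ over $\U_A$ and is inconsistent with $\T_A$.
Since $\T_D$ splits, $A$ embeds into two models of $\T_D$ which disagree on some
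sentence. So $\T_A$ is incomplete, and (2) fails. Apply
Theorem~\ref{thm:obstruction}. \QED

\medskip\noindent
The second alternative in (2) becomes explicit when $\T$ has a model companion.

\begin{cor}
\label{cor:companion}
Assume that $\T$ has a model companion $\T^*$.
\begin{itemize}
\item[(1)] $\T$ has the combination property if and only if, for every
$A\models\T^*$, the theory $\T_A$ is complete or consistent with $\HH(\T)$.
\item[(2)] If $\T^*$ has quantifier elimination, then $\HH(\T)$ is equivalent to
$\T^*$. In this case $\T$ has the combination property if and only if, for every
$A\models\T^*$, the theory $\T_A$ is complete or $A\models\T$.
\end{itemize}
\end{cor}
\Proof (1) follows from Theorem~\ref{thm:general} and Lemma~\ref{lem:hull}. For
(2), clearly $\T^*\models\HH(\T)$. Let $\beta,\gamma$ be quantifier-free
formulae with $\T^*\models\exists y\,\beta\leftrightarrow\gamma$. The universal
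closures of $\beta\rightarrow\gamma$ and $\exists y(\gamma\rightarrow\beta)$
follow from $\HH(\T)$. So $\HH(\T)$ eliminates quantifiers in the same way as
$\T^*$. As it also entails $\U=(\T^*)_\forall$, it entails $\T^*$. Finally, by
model completeness, $\T^*$ and the diagram of $A$ axiomatize the complete theory
of $A$ with its elements named. This is consistent with $\T$ if and only if
$A\models\T$. \QED

\medskip\noindent
The theorem of \cite{S08} is the special case of the next corollary in which
${\cal G}$ is the class of all models of $\T$ and the clauses are flat and
linear.

\begin{cor}
\label{cor:cofinal}
Let ${\cal G}$ be a class of models of $\T$ which is closed under unions of
chains and such that every model of $\T$ embeds into a member of ${\cal G}$.
Then $\T$ has the combination property. In particular, this holds if $\T$ is
$\forall\exists$, or if $\T$ has a model companion which entails $\T$.
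\end{cor}
\Proof Let $\T_D$ be consistent, and let the set $\K$ of normal clauses satisfy
$\Emb$ over $\U_D$. Starting from a model of $\T_D$, build a chain which
alternates between total models of $\U_D\cup\K$ and members of ${\cal G}$,
always keeping the entries already defined. Its union is a model of
$\T_D\cup\K$. So there is no obstruction. \QED

\subsection{Examples}

\begin{ex}
\label{ex:positive}
{\em The following theories have the combination property by
Corollary~\ref{cor:companion}(2). Each of them is false in its e.c.\ models, so
none is $\forall\exists$ or model complete. In each case $\T_A$ is complete for
all $A\models\T^*$, by the classical quantifier elimination for $\T$ in an
enlarged signature.
\begin{enumerate}
\item[(1)] The theories of $({\mathbb Z},<)$ and of $({\mathbb N},<)$. Here
$\T^*$ is the theory of dense orders without endpoints. In a model of $\T_A$,
the elements of $A$ are infinitely far from each other and from the least
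element, if there is one. This determines their type.
\item[(2)] The theory of $({\mathbb Z},0,+,-,<)$. Here $\T^*$ is the theory of
nontrivial divisible ordered abelian groups. In a model of $\T_A$, every nonzero
element of $A$ is divisible by all positive integers and has infinite absolute
value.
\item[(3)] The theory of nontrivial atomic Boolean algebras. Here $\T^*$ is the
theory of atomless ones. In a model of $\T_A$, every nonzero element of $A$ lies
above infinitely many atoms.
\item[(4)] The theory of dense linear orders with two distinct endpoints, with
$\T^*$ as in (1). In a model of $\T_A$, no element of $A$ is an endpoint.
\end{enumerate}}
\end{ex}

\begin{ex}
{\em Over the theory of $({\mathbb Z},<)$, the clauses
$x<y\rightarrow f(x)<f(y)$ and $x<y\rightarrow g(y)<g(x)$ are each local. To see
this, extend a finite partial model to a total one on ${\mathbb Q}$, and pass to
the lexicographic product ${\mathbb Q}\times{\mathbb Z}$ with the maps
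$(q,n)\mapsto(f(q),n)$, respectively $(q,n)\mapsto(g(q),-n)$. The partial models
given by $f(0)=0$, $f(2)=1$ and by $g(0)=1$, $g(2)=0$ cannot be completed in any
elementary extension of ${\mathbb Z}$. So the criteria which ask for elementary
embeddings or for (A1) do not apply to this pair, whereas
Example~\ref{ex:positive}(1) does.}
\end{ex}

\begin{ex}
\label{ex:arith}
{\em Let $\T$ be the complete theory of a structure $M$ in which every element
is the value of a ground term, such as $({\mathbb Z},0,1,+,-,\cdot,<)$. Every
universal sentence with parameters which holds in $M$ can be written as a
sentence of $\U$. So $M$ is e.c., and $\T\models\KH(\T)$. By
Theorem~\ref{thm:finite}, $\T$ has the finite combination property.}
\end{ex}

\begin{ex}
{\em The theory of linear orders with a greatest element does not have the
finite combination property. It is split by the sentence ``there is a least
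element'', and it contradicts the one-point extension axiom
$\forall x\exists y\,(x<y)$. This theory lies between the theory of linear
orders and the theory in Example~\ref{ex:positive}(4), both of which have the
combination property.}
\end{ex}

\begin{ex}
{\em The two combination properties differ. Take $<$ and nullary predicates
$p_0,p_1,\dots$. Let $\T$ say that $<$ is a nontrivial dense linear order with a
greatest element and, for each $n$, that there is no least element if $p_n$ is
false. The model companion is the theory of dense orders without endpoints, and
it has quantifier elimination. Let $A$ be ${\mathbb Q}$ with all $p_n$ true.
Then $A\not\models\T$, and $\T_A$ does not decide whether there is a least
element. So $\T$ does not have the combination property.

Now let $D$ be finite and consistent with $\T$, and let $p_n$ not occur in $D$.
There is a model of $\T_D$ in which $p_n$ is false and no parameter is the
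greatest element. All its extensions to models of $\T_D$ are elementarily
equivalent. So $\T_D$ does not split, and $\T$ has the finite combination
property.}
\end{ex}

\section{More general combinations}
\label{sec:more}

\subsection{Extensions which are not shielded}

The implication (1)$\Rightarrow$(2) below is essentially due to \cite{IS10}. We
include its short proof and show that the converse holds.

\begin{thm}
\label{thm:unshielded}
The following are equivalent:
\begin{itemize}
\item[(1)] $\T$ is model complete.
\item[(2)] The union of any two local extensions of $\T$ with disjoint extension
symbols is local.
\item[(3)] Statement (2) holds for flat and linear sets of clauses.
\end{itemize}
If $\T$ has a model companion with quantifier elimination, then (3) may be
restricted to finite sets.
\end{thm}
\Proof (1)$\Rightarrow$(2). Let $M\models\T\cup(\K_1\cup\K_2)[G]\cup G$, and
take $E_1,E_2,G_0$ from Lemma~\ref{lem:separate}. By Lemma~\ref{lem:diagram},
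the base of $M$ embeds into a model of $\T\cup\K_i\cup\Def(E_i)$, and this
embedding is elementary. So both sets $\K_i\cup\Def(E_i)$ are consistent with
the elementary diagram of the base of $M$. That diagram is a complete theory and
contains $\T\cup G_0$. By interpolation the three sets have a common model, and
it satisfies $G$.

\smallskip\noindent
(2)$\Rightarrow$(3) is trivial.

\smallskip\noindent
(3)$\Rightarrow$(1). Suppose that $\T$ is not model complete. There are models
$M\subseteq N$ of $\T$, a tuple $\bar a$ in $M$ and a quantifier-free formula
$\theta$ such that $\exists y_1\cdots\exists y_r\,\theta(\bar a,\bar y)$ holds
in $N$ but not in $M$. Let $\Sigma_1$ consist of constants $\bar d$ and unary
symbols $f_1,\dots,f_r$, and let $\Sigma_2$ consist of constants $\bar e$. Let
$\K_2$ be a clause form of $\neg\theta(\bar e,\bar y)$. It is local, since
$\K_2[G]=\K_2$ for all $G$. Let $\K_1$ be the set of all flat and linear clauses
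which follow from $\T$ and
$$\Phi\;:=\;\forall x_1\cdots\forall x_r\;
\theta(\bar d,f_1(x_1),\dots,f_r(x_r)).$$
It contains a clause form of $\Phi$.

To see that $\K_1$ is local, let $\T\cup\K_1\cup G$ be unsatisfiable. Let
$t_j=f_{i_j}(s_j)$, for $1\leq j\leq m$, be the non-constant extension terms of
$G$. Let $u'$ result from an expression $u$ by replacing the maximal occurrences
of the $t_j$ by $f_{i_j}(v_j)$, where the $v_j$ are distinct variables, and the
parameters by further variables. The universal closure of
$$\neg\Big(\bigwedge G'\wedge\bigwedge_{j=1}^m v_j\approx s_j'\Big)$$
follows from $\T\cup\K_1$, so its clauses belong to $\K_1$. Substituting $s_j$
for $v_j$ and restoring the parameters gives consequences of $\K_1[G]$ which
contradict $G$.

Now let $G=\{\bar d\approx\bar e\}$. Then $\T\cup\K_1\cup\K_2\cup G$ is
unsatisfiable. The set $(\K_1\cup\K_2)[G]$ consists of $\K_2$ and the clauses of
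$\K_1$ which contain no $f_j$. Interpret $\bar d$ and $\bar e$ as $\bar a$. The
latter clauses hold in $N$, because $N$ can be expanded to a model of $\Phi$.
Being universal, they hold in $M$. Also $M\models\K_2$. So $\K_1\cup\K_2$ is not
local.

\smallskip\noindent
For the last claim, let $\T^*$ be a model companion with quantifier elimination.
If $\T$ is not model complete, then $\T\not\models\T^*$. By
Corollary~\ref{cor:companion}(2), some sentence
$\forall\bar x\exists y\,\theta$ of $\HH(\T)$ fails at a tuple $\bar a$ in a
model $M$ of $\T$. Define $\K_2$ and $G$ as before. Let $\K_1$ be a clause form
of $\theta(\bar d,f(x))$, with $f(x)\not\approx f(x)$ added to each clause. This
set is local: every model of $\T$ embeds into one in which $\theta(\bar d,y)$
has a solution, and that solution can serve for all missing values of $f$. Again
$\T\cup\K_1\cup\K_2\cup G$ is unsatisfiable, while $(\K_1\cup\K_2)[G]=\K_2$
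holds in $M$. \QED

\subsection{$\Psi$-local extensions}

In this subsection all signatures are countable. A {\em closure operator} for a
finite set $\K$ is a monotone and idempotent map $\Psi$ which sends each finite
set $X$ of ground extension terms to a finite admissible set
$\Psi(X)\supseteq X$ without new parameters. Following \cite{IJS08,IS10}, $\K$
is {\em $\Psi$-local} if it satisfies the definition of locality with
$\K[\Psi(\est(G))]$ in place of $\K[G]$. Lemma~\ref{lem:diagram} then holds,
with the same proof, for every finite $E$ with $\Psi(E)=E$.

A closure operator can require several terms to be defined at once. The effect
is that $\KH(\T)$ takes the place of $\HH(\T)$.

\begin{thm}
\label{thm:psi}
The following are equivalent:
\begin{itemize}
\item[(1)] Let $\K_i$ be finite, shielded and $\Psi_i$-local over $\T$, for
$i=1,2$, with $\Sigma_1\cap\Sigma_2=\emptyset$. Let $G_i$ be a finite set of
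ground clauses without symbols from $\Sigma_{3-i}$, and put
$E_i=\Psi_i(\est(G_i))$. If $\T\cup\K_1[E_1]\cup\K_2[E_2]\cup G_1\cup G_2$ is
satisfiable, then so is $\T\cup\K_1\cup\K_2\cup G_1\cup G_2$.
\item[(2)] For every finite set $D$ of ground base clauses such that $\T\cup D$
splits, $\T\cup D\cup\KH(\T)$ is consistent.
\end{itemize}
\end{thm}
\Proof (2)$\Rightarrow$(1). Name the terms of $E_1\cup E_2$ by new parameters,
and put $D=R(\K_1,E_1)\cup R(\K_2,E_2)\cup(G_1\cup G_2)^\flat$. Then $\T_D$ is
consistent. It suffices to find a common model of the two theories
$\V_i=\T_D\cup\K_i\cup\Def(E_i)$. Suppose there is none. By
Lemma~\ref{lem:diagram}, every model of $\T_D$ embeds into a model of $\V_1$ and
into a model of $\V_2$. By interpolation, $\T_D$ splits. So
$\T_D\cup\KH(\T)$ has a countable model $N$. We obtain a contradiction by
expanding $N$ to a model of $\V_i$, for each $i$.

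Add parameters for the elements of $N$. Enumerate the ground extension terms
over $\Sigma_i$, these parameters and those of $G_i$ as $t_0,t_1,\dots$. Put
$X_0=E_i$ and $X_{n+1}=\Psi_i(X_n\cup\{t_n\})$, and give new names to the new
terms. We interpret these names inductively so that $N\models R(\K_i,X_n)$; this
holds for $n=0$.

Let $\alpha$ and $\alpha'$ be the conjunctions of $R(\K_i,X_n)$ and of
$R(\K_i,X_{n+1})$. Read the names of the terms in $X_{n+1}\setminus X_n$ as
variables $\bar y$, and all other parameters as variables $\bar x$. By
Lemma~\ref{lem:diagram} for $X_n$, a model of $\U$ in which $\alpha$ holds
embeds into a model of $\T\cup\K_i\cup\Def(X_n)$. There the values of the new
terms satisfy $\alpha'$. Hence
$\forall\bar x\exists\bar y(\alpha\rightarrow\alpha')$ belongs to $\KH(\T)$ and
holds in $N$, which gives the induction step. In the limit, the congruence
clauses ensure that the names define total functions on $N$. They satisfy
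$\Def(E_i)$ and all ground instances of $\K_i$.

\smallskip\noindent
(1)$\Rightarrow$(2). Suppose that $\T_D$ is split by $\varphi$ and contradicts
finitely many sentences $\forall\bar x\exists\bar y\,\beta_j$ of $\KH(\T)$. Let
$\K$ consist of the formulae $\beta_j(\bar x,f_j(\bar x))$, where $f_j$ now has
tuples as values. Formally, $f_j$ is a tuple of symbols, and we only consider
partial structures in which all its components have the same domain. The proofs
of Lemmas~\ref{lem:hull}(1) and~\ref{lem:guard} apply unchanged, with
tuple-valued $\hat f_j$ and single-valued $s_{f_j,l}$.

Define $\K_1,\K_2$ from $\K_\varphi,\K_{\neg\varphi}$ as in the proof of
Theorem~\ref{thm:obstruction}. Let $\Psi_i(X)$ be the least admissible superset
of $X$ which contains, with one component of a term $\hat f_j(\bar s)$, all its
components. The partial structures given by such sets are of the kind just
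described. So the locality proof in Theorem~\ref{thm:obstruction} shows that
$\K_i$ is $\Psi_i$-local. Put
$G_i=\{c^i\approx c\mid c\text{ is a parameter of }\varphi\}$. Then $E_i$
contains only constants and $\K_i[E_i]$ is a copy of $D$, so (1) fails as
before. \QED

\medskip\noindent
The operators $\Psi_i$ constructed in this proof commute with all substitutions
of parameters for parameters. So the theorem is unaffected if this property is
made part of the definition, as in \cite{IS10}. Condition (2) holds for the
theories in Example~\ref{ex:positive}, where no $\T_D$ splits, and for the
countable theories in Example~\ref{ex:arith}.

\section{Hierarchical and modular reasoning}
\label{sec:hier}

The results extend to any number of components.

\begin{cor}
Let $(\K_i)_{i\in I}$ be shielded local extensions of $\T$ with pairwise
disjoint extension symbols. Assume that $\T$ satisfies condition (2) of
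Theorem~\ref{thm:general}, or that each $\K_i$ is finite and $\T$ satisfies
condition (2) of Theorem~\ref{thm:finite}. Then $\bigcup_{i\in I}\K_i$ is local
over $\T$. If this union is finite, then ground satisfiability in the extended
theory reduces in polynomial time to ground satisfiability in $\T$.
\end{cor}
\Proof For finite $I$ use induction, since a union of shielded sets is shielded.
In general, a goal which is unsatisfiable with the whole union is unsatisfiable
with a finite subfamily, and we may assume that this subfamily covers all
extension symbols of the goal. Locality of the subfamily gives the claim.

Let $\K$ be the union, and suppose that it is finite. Put $E=\est(\K\cup G)$ and
give its terms new names. By locality, $\T\cup\K\cup G$ is satisfiable if and
only if $\T\cup R(\K,E)\cup G^\flat$ is satisfiable. A clause with $m$ extension
terms has at most $|E|^m$ instances in $\K[E]$, and there are at most $|E|^2$
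congruence clauses. \QED

\medskip\noindent
Each clause of $R(\K,E)$ comes from a single component. So the components can be
reduced independently, and their results meet only in the prover for $\T$. The
procedure never has to compute with $\HH(\T)$ or with e.c.\ models; these serve
only to prove it complete.

\section{Conclusions}
\label{sec:concl}

We characterized the first-order base theories over which shielded local
extensions can always be combined. The property fails exactly when, after ground
facts are added, the base theory both splits and contradicts a local extension
of its universal part. For finite sets of clauses, the second condition means
inconsistency with the one-point extension axioms. Flatness and linearity play
no role, and shielding can be omitted precisely for model complete theories.

Three questions remain open. For infinite sets of clauses over a theory without
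a model companion, the criterion of Theorem~\ref{thm:general} is exact but still
quantifies over extensions of the universal theory; we do not know an explicit
set of axioms which could replace them. For finite sets of unshielded clauses we
have an exact criterion only when there is a model companion with quantifier
elimination. Finally, Lemma~\ref{lem:guard} uses a new element $*$ as a value of
every Skolem function, so its proof does not carry over directly to many-sorted
base theories.

\begin{thebibliography}{99}

\bibitem{CK90}
C.C. Chang and H.J. Keisler.
\newblock {\em Model Theory}. North-Holland, 3rd edition, 1990.

\bibitem{G01}
H.~Ganzinger.
\newblock Relating semantic and proof-theoretic concepts for polynomial time
decidability of uniform word problems.
\newblock In {\em Proc. LICS 2001}. IEEE, 2001.

\bibitem{GSW06}
H.~Ganzinger, V.~Sofronie-Stokkermans, and U.~Waldmann.
\newblock Modular proof systems for partial functions with Evans equality.
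\newblock {\em Information and Computation}, 204(10), 2006.

\bibitem{Gh04}
S.~Ghilardi.
\newblock Model-theoretic methods in combined constraint satisfiability.
\newblock {\em Journal of Automated Reasoning}, 33, 2004.

\bibitem{GM92}
R.~Givan and D.~McAllester.
\newblock New results on local inference relations.
\newblock In {\em Proc. KR'92}. Morgan Kaufmann, 1992.

\bibitem{H93}
W.~Hodges.
\newblock {\em Model Theory}. Cambridge University Press, 1993.

\bibitem{I10}
C.~Ihlemann.
\newblock {\em Reasoning in Combinations of Theories}.
\newblock PhD thesis, Universit\"at des Saarlandes, 2010.

\bibitem{IJS08}
C.~Ihlemann, S.~Jacobs, and V.~Sofronie-Stokkermans.
\newblock On local reasoning in verification.
\newblock In {\em Proc. TACAS 2008}, LNCS 4963. Springer, 2008.

\bibitem{IS10}
C.~Ihlemann and V.~Sofronie-Stokkermans.
\newblock On hierarchical reasoning in combinations of theories.
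\newblock In {\em Proc. IJCAR 2010}, LNCS 6173. Springer, 2010.

\bibitem{K69}
K.~Kaiser.
\newblock \"Uber eine Verallgemeinerung der Robinsonschen
Modellvervollst\"andigung~I.
\newblock {\em Z. Math. Logik Grundlagen Math.}, 15, 1969.

\bibitem{NO79}
G.~Nelson and D.C. Oppen.
\newblock Simplification by cooperating decision procedures.
\newblock {\em ACM Trans. Program. Lang. Syst.}, 1(2), 1979.

\bibitem{S05}
V.~Sofronie-Stokkermans.
\newblock Hierarchic reasoning in local theory extensions.
\newblock In {\em Proc. CADE-20}, LNCS 3632. Springer, 2005.

\bibitem{S08}
V.~Sofronie-Stokkermans.
\newblock On combinations of local theory extensions.
\newblock arXiv:0810.2653, 2008.

\bibitem{S19}
V.~Sofronie-Stokkermans.
\newblock Parametric systems: Verification and synthesis.
\newblock arXiv:1910.05208, 2019.

\bibitem{TR03}
C.~Tinelli and C.~Ringeissen.
\newblock Unions of non-disjoint theories and combinations of satisfiability
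procedures.
\newblock {\em Theoretical Computer Science}, 290(1), 2003.

\bibitem{TPZ26}
G.V. Toledo, B.~Przybocki, and Y.~Zohar.
\newblock Bringing closure to theory combination properties.
\newblock arXiv:2605.30762, 2026.

\end{thebibliography}
\end{document}
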